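\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{question*}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[Unramified simple extensions in anticyclotomic towers]{Unramified Extensions with Simple Galois Group in Anticyclotomic $\Z_p$-towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an imaginary quadratic field, $p$ a prime and $K_\infty=\bigcup K_n$ the anticyclotomic $\Z_p$-extension of $K$. We prove that there are a non-abelian finite simple group $G$, a number field $L$ and a constant $c>0$ such that, for all large $n$, the field $LK_n$ has at least $cp^n$ everywhere unramified extensions with Galois group $G$. Every non-abelian finite simple group occurs for suitable $K$ and $p$. This extends to non-solvable groups the examples of Iwasawa and Washington of class groups whose rank grows linearly in the degree. The extensions are fibres of noncongruence covers of modular curves over CM points.
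\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field and $p$ a prime. Write $K_\infty$ for the anticyclotomic $\Z_p$-extension of $K$ and $K_n$ for its layer of degree $p^n$. All algebraic number fields are taken inside $\C$.

Let $G$ be a finite simple group. We say that $G$ \emph{grows linearly over $K_\infty$} if there are a finite extension $L/K$ and a constant $c>0$ with the following property: for every large $n$, the field $LK_n$ has an everywhere unramified Galois extension with group $G^m$ for some $m\geq cp^n$.

By Hermite's theorem a number field has only finitely many unramified extensions with group $G$. For $G=\Z/\ell\Z$, the fate of this finiteness in a $\Z_p$-extension is a classical subject. It persists over the cyclotomic $\Z_p$-extension of an abelian field, by Ferrero and Washington \cite{FW} for $\ell=p$ and by Washington \cite{Wa2} for $\ell\neq p$. On the other hand Iwasawa \cite{Iw} found non-cyclotomic towers in which the $p$-rank of the class group grows linearly in the degree, that is, towers with $\mu>0$, and Washington \cite{Wa1} gave analogous examples for $\ell\neq p$. These examples have been studied and extended by Hubbard and Washington \cite{HW} and by Hajir and Maire \cite{HM}. They all come from genus theory, which produces only solvable extensions. This leaves the following question.

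\begin{question*}
Can a $\Z_p$-extension of a number field have infinitely many unramified extensions with one and the same non-abelian simple Galois group?
\end{question*}

We show that it can, and that this happens above every anticyclotomic tower.

\begin{theoremA}
For every $K$ and every $p$ there are infinitely many primes $\ell$ such that $PSL_2(\F_\ell)$ grows linearly over $K_\infty$.
\end{theoremA}

We may also prescribe the group.

\begin{theoremB}
Let $G$ be a non-abelian finite simple group. Assume that $p\nmid |G|$ and that no prime divisor of $|G|$ splits in $K$. Then $G$ grows linearly over $K_\infty$.
\end{theoremB}

Since $G^m$ is perfect, the extensions in these theorems keep their Galois group over $LK_\infty$. So in both cases $LK_\infty$ has infinitely many unramified extensions with group $G$.

The scope of these results is limited. We have not found the question in print in this form, and we know of no earlier example. We do not answer it in its most interesting case, that of the cyclotomic $\Z_p$-extension. Like Iwasawa's construction, ours needs finite primes that split completely in the tower.

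The proof pulls back a $G$-cover of $\mathbb{P}^1\setminus\{0,1,\infty\}$ by a modular unit and specializes it at CM points of $p$-power conductor. We tell conjugate fibres apart locally, by reducing the points modulo an inert prime and applying a theorem of Ihara. This is the method of Cornut \cite{Co} and Vatsal \cite{Va} for Heegner points, applied here to a non-abelian cover.

The other ingredients are also known. The unit is a Weierstrass unit in the sense of Kubert and Lang \cite{KL}. Cyclotomic units were used in a similar way by Siksek and Visser \cite{SV} to construct curves with few bad primes over $\Z_p$-extensions. Reading inertia groups of a specialization from the branch cycles goes back to Grothendieck and Beckmann \cite{Be}, and removing ramification by a base change is an old device (see \cite{Fr}). The point here is that a single base change serves for all the layers.

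Section 4 gives examples, including explicit quintic polynomials for $G=A_5$.

\section{Definitions and Fibres over CM Points}

\subsection{Definitions}
Let $M\geq 3$ be an integer prime to $p$ and let $h$ be the order of $p$ in $(\Z/M\Z)^\times$. Fix a basis $\eta=(\eta_1,\eta_2)$ of the $M$-torsion of $\C/\cO_K$. Let $Y(M)$ be the curve over $\Q(\mu_M)$ that classifies elliptic curves with a basis of the $M$-torsion having the same Weil pairing as $\eta$, and let $X(M)$ be its compactification. Both have smooth models over $\Z[\mu_M,1/M]$ with geometrically connected fibres.

Put $\cO_n=\Z+p^n\cO_K$ and $\cO_{n,p}=\cO_n\otimes\Z_p$. The isogeny $\C/\cO_n\to\C/\cO_K$ has degree $p^n$, so it identifies the $M$-torsion subgroups. Call $n$ \emph{admissible} if $2h\mid n$. For such $n$ this identification preserves the Weil pairing, and we get a point
$$x_n=(\C/\cO_n,\eta)\in Y(M).$$

By the main theorem of complex multiplication (\cite{Sh} th.\ 5.4), the Artin symbol of a finite id\`ele $t$ of $K$ sends $x_n$ to $(\C/t^{-1}\cO_n,t^{-1}\eta)$. Hence $x_n$ is defined over the class field $H_n$ of the group
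$$U_n=\{t\in(\cO_n\otimes\widehat{\Z})^\times : t\equiv 1 \bmod M\}.$$
The field $H_\infty=\bigcup H_n$ contains $K_\infty$. For $2\leq j\leq n$ we have $K^\times\cap U_j=\{1\}$, so
$$\Gal(H_n/H_j)\cong\cO_{j,p}^\times/\cO_{n,p}^\times.$$
The logarithm shows that this group is cyclic of order $p^{n-j}$.

Given a number field $k\supseteq K(\mu_M)$, put $F_n=kH_n$ and choose $n_0\geq 2$ with $k\cap H_\infty\subseteq H_{n_0}$. For $n_0\leq j\leq n$ we then have
\begin{equation}\label{tower}
\Gal(F_n/F_j)\cong\cO_{j,p}^\times/\cO_{n,p}^\times \qquad\text{and}\qquad F_n=F_{n_0}K_{n+b},
\end{equation}
where the integer $b$ does not depend on $n$.

If $q\neq p$ is a prime that does not split in $K$, then the prime of $K$ above $q$ splits completely in $K_\infty$. Indeed its Frobenius element is fixed by complex conjugation, which acts as $-1$ on the torsion-free group $\Gal(K_\infty/K)$.

For a finite group $G$, a \emph{$G$-cover} of a curve $C/k$ will mean a geometrically connected \'etale $G$-torsor $Z\to C$ defined over $k$. If $x\in C(F)$, the fibre $Z_x$ defines a homomorphism $\Gal(\overline{F}/F)\to G$ up to conjugacy. We write $F(Z_x)$ for the field it cuts out.

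\subsection{Fibres over CM Points}
Let $s\neq p$ be a prime with $s\equiv -1 \bmod M$, and let $\cS$ be the finite set of supersingular points of $X(M)$ in characteristic $s$. These points are rational over $\F_{s^2}$. We use the main theorem of \cite{Ih} in the following form.

\begin{theorem}[Ihara]\label{ihara}
A connected finite \'etale cover of $X(M)_{\F_{s^2}}$ in which every point of $\cS$ splits completely has degree one.
\end{theorem}

Let $y=(A,\alpha)\in\cS$ and let $T$ be the $p$-adic Tate module of $A$. A lattice $\Lambda\subset T\otimes\Q$ determines an elliptic curve with a $p$-power quasi-isogeny to $A$. Transporting $\alpha$ to that curve gives a pair which we denote by $y_\Lambda$.

\begin{lemma}\label{mixing}
There is a positive multiple $a$ of $h$ with the following property. For every $y\in\cS$ and every line $D\subset T/pT$, each point of $\cS$ has the form $y_\Lambda$, where $\Lambda=\Z_pv+p^{2a}T$ for some $v\in T$ whose reduction is not in $D$.
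\end{lemma}

\begin{proof}
There are finitely many pairs $(y,D)$, so it suffices to fix one and prove the assertion for all large multiples $a$ of $h$. Choose a basis $v_1,v_2$ of $T$ such that $v_2$ spans $D$.

Let $\Delta$ be the group of elements of $\End(A)[1/p]$ that have reduced norm one and are congruent to $1$ modulo $M$. It is a cocompact lattice in $SL_2(\Q_p)$. By Deuring's description of supersingular curves and strong approximation, the map $g\mapsto y_{gT}$ induces a bijection
$$\Delta\backslash SL_2(\Q_p)/SL_2(\Z_p)\longrightarrow\cS.$$

Let $I\subset SL_2(\Z_p)$ be the stabilizer of $D$ and let $\delta=\mathrm{diag}(p^{-1},p)$. By the Howe--Moore theorem \cite{HoM}, right translation by $\delta$ is mixing on $\Delta\backslash SL_2(\Q_p)$. So for large $a$ the set $\Delta I\delta^a$ meets each of the finitely many double cosets. For $g\in I$ we have
$$p^ag\delta^aT=\Z_p\,gv_1+p^{2a}T,$$
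and the reduction of $gv_1$ is not in $D$. Finally $y_{p^a\Lambda}=y_\Lambda$, because $p^a\equiv 1 \bmod M$.
\end{proof}

We now show that the fibres over the conjugates of $x_n$ generate many different fields.

\begin{theorem}\label{conjugates}
Let $G\neq\{1\}$ be a finite group and let $Z\to X(M)$ be a $G$-cover over a number field $k\supseteq K(\mu_M)$. There is a constant $c>0$ such that, for all large admissible $n$, at least $cp^n$ of the fields
$$F_n(Z_{\sigma x_n}),\qquad \sigma\in\Gal(F_n/F_{n_0}),$$
are distinct.
\end{theorem}

\begin{proof}
Outside a finite set of primes, $Z$ extends to a $G$-torsor over the smooth model of $X(M)$ and has geometrically connected fibres. Let $\Omega$ be a finite Galois extension of $\Q$ containing $F_0(Z_{x_0})$. By Chebotarev's theorem we can choose a prime $\fs$ of $\overline{\Q}$, above a prime $s\nmid pM$ outside this finite set, which is unramified in $\Omega$ and whose Frobenius element there is complex conjugation.

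Then $s$ is inert in $K$, we have $s\equiv -1 \bmod M$, and the residue field of $\Omega$ at $\fs$ is $\F_{s^2}$. The id\`ele that is $s$ at the place $s$ and $1$ elsewhere lies in $(-s)U_n$ for every $n$, so $s\cO_K$ splits completely in $H_\infty$. Thus every $F_n$ also has residue field $\F_{s^2}$ at $\fs$.

Denote reduction modulo $\fs$ by a bar. For $x\in X(M)(F_n)$, Hensel's lemma shows that the prime of $F_n$ below $\fs$ splits completely in $F_n(Z_x)$ if and only if $\bar x$ splits completely in the cover $\bar Z\to X(M)_{\F_{s^2}}$. Since $s$ is inert, the points $\bar x_n$ lie in $\cS$. The point $y_0=\bar x_0$ splits completely in $\bar Z$, by the choice of $\Omega$. By theorem \ref{ihara} some point $y_1\in\cS$ does not.

Take $a$ as in lemma \ref{mixing}, let $n\geq n_0+2a$ be admissible, and put $j=n-2a$. The Tate module of $\bar x_j$ is $T=\cO_{j,p}$. This is a local ring, and the image of its maximal ideal in $T/pT$ is a line $D$. For $t\in\cO_{j,p}^\times$ we have
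$$t\cO_{n,p}=\Z_pt+p^{2a}T.$$
By \eqref{tower} and the reciprocity law, the reductions of the $\Gal(F_n/F_j)$-conjugates of $x_n$ are therefore exactly the points listed in lemma \ref{mixing} for the pair $(\bar x_j,D)$. So there are $\sigma_0,\sigma_1\in\Gal(F_n/F_j)$ with $\overline{\sigma_ix_n}=y_i$. The prime below $\fs$ splits completely in $F_n(Z_{\sigma_0x_n})$ but not in $F_n(Z_{\sigma_1x_n})$, so these two fields differ.

The cover is defined over $k$, so the cyclic $p$-group $\Gal(F_n/F_{n_0})$ permutes the fields $F_n(Z_{\sigma x_n})$ transitively. We have shown that the stabilizer does not contain $\Gal(F_n/F_j)$. The subgroups of a cyclic $p$-group form a chain, so the stabilizer has order less than $p^{2a}$. The orbit therefore has more than $p^{n-n_0-2a}$ elements.
\end{proof}

\section{Proofs of Main Theorems}

Put $U=\mathbb{P}^1\setminus\{0,1,\infty\}$, with coordinate $t$. Let $W\to U$ be a $G$-cover over a number field $k_0$, with branch cycles $g_0,g_1,g_\infty$. Two elements of $G$ \emph{invariably generate} $G$ if every conjugate of the first together with every conjugate of the second generates $G$. We say that $W$ satisfies $(*)$ when the following hold:
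\begin{enumerate}
\item[(i)] $G$ is non-abelian and simple, and $g_0,g_\infty$ invariably generate $G$.
\item[(ii)] The least common multiple $e$ of the orders of $g_0,g_1,g_\infty$ is prime to $p$.
\item[(iii)] $W$ extends to a $G$-torsor on $U$ over $\cO_{k_0}[1/N]$, where every prime dividing both $N$ and $|G|$ is different from $p$ and does not split in $K$.
\end{enumerate}

Theorems A and B are special cases of the next statement.

\begin{theorem}\label{main}
If some $G$-cover $W$ satisfies $(*)$, then $G$ grows linearly over $K_\infty$.
\end{theorem}

Fix such a cover. Choose three distinct primes $r_0,r_1,r_\infty\geq 5$ that are inert in $K$, unramified in $k_0$ and prime to $pN|G|$. Put
$$R=r_0r_1r_\infty,\qquad M=eR,\qquad k=k_0K(\mu_M),$$
and use the notation of section 2.

For a point $(A,\alpha)$ of $Y(M)$ let $P_i=(M/r_i)\alpha_1$, a point of order $r_i$. With $\mathbf{x}$ a Weierstrass $x$-coordinate on $A$, define
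$$u=\frac{\mathbf{x}(P_\infty)-\mathbf{x}(P_1)}{\mathbf{x}(P_0)-\mathbf{x}(P_1)},\qquad\text{so that}\qquad 1-u=\frac{\mathbf{x}(P_0)-\mathbf{x}(P_\infty)}{\mathbf{x}(P_0)-\mathbf{x}(P_1)}.$$
The function $u$ does not depend on the Weierstrass equation, and it factors through $Y(R)$. In every characteristic prime to $R$ we have $P_i\neq 0$ and $P_i\neq\pm P_j$ for $i\neq j$. So $u$ maps $Y(M)$ to $U$. Moreover CM elliptic curves have potentially good reduction everywhere, so $u_n=u(x_n)$ and $1-u_n$ are units outside $R$.

\begin{lemma}\label{pullback}
The pull-back $u^*W$ is geometrically connected and extends to a $G$-cover $Z\to X(M)$.
\end{lemma}

\begin{proof}
Let $\theta:\Gamma(R)\to G$ be the monodromy of $u^*W$ on $Y(R)(\C)$. We compute $u$ at some cusps, where $q^{1/R}$ is a local parameter. On the Tate curve, for a primitive $r$-th root of unity $\zeta_r$ with $r\geq 5$, we have
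$$\mathbf{x}(\zeta_r)=\frac{\zeta_r}{(1-\zeta_r)^2}+O(q),\qquad \mathbf{x}(q^{1/r})=q^{1/r}+O(q^{2/r}).$$

At a cusp with $(P_0,P_1,P_\infty)=(\zeta_{r_0},q^{1/r_1},q^{1/r_\infty})$, the function $u$ has a zero of order $R/\max(r_1,r_\infty)$. This order is prime to $|G|$, so the image of $\theta$ contains a conjugate of $g_0$. Exchanging the indices $0$ and $\infty$ replaces $u$ by $1/u$, so the image also contains a conjugate of $g_\infty$. By (i), $\theta$ is surjective.

The subgroup $\theta(\Gamma(M))$ is then normal in $G$. Suppose it is trivial. Then $\theta$ factors through $\Gamma(R)/\Gamma(M)\cong SL_2(\Z/e\Z)$, and this group is normally generated by the stabilizer of any one cusp. At a cusp with $P_i=\zeta_{r_i}$ for all $i$, the value of $u$ is not $0$, $1$ or $\infty$, so $\theta$ kills the stabilizer of that cusp. Hence $\theta$ is trivial, a contradiction. Therefore $\theta(\Gamma(M))=G$.

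Finally, $\theta$ sends each cusp stabilizer in $\Gamma(R)$ to a cyclic group of order dividing $e$, and the corresponding stabilizer in $\Gamma(M)$ has index $e$ in it. So the cover is unramified at the cusps of $X(M)$.
\end{proof}

\begin{lemma}\label{full}
For admissible $n>0$, the extension $F_n(Z_{x_n})/F_n$ has Galois group $G$.
\end{lemma}

\begin{proof}
Let $r=r_0$, let $\Phi$ be the completion of the maximal unramified extension of $\Q_r$, and embed $\overline{\Q}$ in $\overline{\Phi}$. The field $\Phi$ contains $k_0$, $K$ and the $j$-invariant of $\C/\cO_n$.

On a model of $\C/\cO_n$ over $\Phi$, inertia acts on the $p$-adic Tate module through roots of unity of $K$ (\cite{ST} th.\ 6). These preserve $\cO_{n,p}$, so they are $\pm1$. After a quadratic twist we thus have a model with good reduction, and the reduction is supersingular because $r$ is inert. Take a minimal equation for this model.

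The points $P_1,P_\infty$ are rational over $\Phi$, and their $x$-coordinates are integral and distinct modulo $r$. The point $P_0$ lies in a formal group of height two over an unramified base, so $\mathbf{x}(P_0)$ has valuation $-2/(r^2-1)$ when $r$ has valuation $1$. Its degree over $\Phi$ is at most $(r^2-1)/2$. It follows that $u_n$ is a uniformizer of $\Phi'=\Phi(\mathbf{x}(P_0))$.

Since $r\nmid N|G|$, Abhyankar's lemma (\cite{SGA} XIII, appendix I; compare \cite{Be}) shows that over $\cO_\Phi[[t]][1/t]$ the torsor $W$ is induced from the Kummer cover obtained by extracting a root of $t$. On the geometric generic fibre one sees that the group of this Kummer cover is conjugate to $\langle g_0\rangle$. A root of a uniformizer generates a totally ramified extension of full degree. So the Galois group of the fibre $W_{u_n}$ over $\Phi'$ is a conjugate of $\langle g_0\rangle$.

Hence the Galois group of $W_{u_n}$ over $k_0K(u_n)$ contains a conjugate of $g_0$. The same argument at $r_\infty$, applied to $1/u_n$, shows that it contains a conjugate of $g_\infty$. By (i) it is $G$. The extension $F_n/k_0K(u_n)$ is abelian and $G$ is perfect, so the Galois group over $F_n$ is still $G$.
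\end{proof}

\begin{lemma}\label{absorb}
There is a finite Galois extension $L/\Q$ containing $F_{n_0}$ such that $LE/LF_n$ is everywhere unramified for every admissible $n\geq n_0$ and every field $E=F_n(Z_{\sigma x_n})$ with $\sigma\in\Gal(F_n/F_{n_0})$.
\end{lemma}

\begin{proof}
Both $\sigma u_n$ and $1-\sigma u_n$ are units outside $R$, so by (iii) the extension $E/F_n$ is unramified outside $NR$. There are no real places. Put $d=[F_{n_0}:\Q]$. For each prime $q\mid NR$ define a finite extension $L_q/\Q_q$ as follows.
\begin{enumerate}
\item[(a)] If $q$ divides $|G|$, let $L_q$ be the compositum of the finitely many extensions of $\Q_q$ of degree at most $d|G|$.
\item[(b)] If $q$ does not divide $|G|$, let $L_q$ be any extension with ramification index $d!\,|G|$.
\end{enumerate}
By Krasner's lemma each $L_q$ is a completion of a number field. So there is a finite Galois extension $L/\Q$ containing $F_{n_0}$, all of whose completions above $q$ contain $L_q$, for each of these primes $q$.

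In case (a), the prime $q$ divides $N$. By (iii) it differs from $p$ and does not split in $K$, so by \eqref{tower} the primes above $q$ split completely in $F_n/F_{n_0}$. Every completion of $E$ above $q$ thus has degree at most $d|G|$ over $\Q_q$ and lies in $L_q$. So the primes above $q$ split completely in $LE/LF_n$.

In case (b), the extension $E/F_n$ is tame above $q$, with ramification indices dividing $|G|$. The ramification indices of $F_n/F_{n_0}$ above $q$ are $1$ if $q\neq p$ and powers of $q$ if $q=p$. In either case they are prime to $|G|$. Those of $F_{n_0}/\Q$ divide $d!$. Therefore those of $LF_n/F_n$ above $q$ are divisible by $|G|$, and Abhyankar's lemma shows that $LE/LF_n$ is unramified above $q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $n$ be large and admissible. By lemma \ref{pullback} we may apply theorem \ref{conjugates} to $Z$, and we obtain $m\geq cp^n$ distinct fields $F_n(Z_{\sigma x_n})$. They are conjugate, so by lemma \ref{full} each has group $G$ over $F_n$. As $G$ is non-abelian and simple, their compositum $E_n$ has group $G^m$.

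By lemma \ref{absorb}, $LE_n/LF_n$ is everywhere unramified. Its Galois group is a normal subgroup of $G^m$ of index at most $[L:\Q]$. It is therefore isomorphic to $G^{m'}$, with $m-m'$ bounded independently of $n$.

By \eqref{tower} we have $LF_n=LK_{n+b}$. This gives the required bound for the layers whose index is congruent to $b$ modulo $2h$. Any other large layer is an abelian extension of one of these, of degree less than $p^{2h}$. Such a base change preserves both the group $G^{m'}$ and the absence of ramification. Decreasing $c$ completes the proof.
\end{proof}

\begin{proof}[Proof of theorem B]
Every non-abelian finite simple group is invariably generated by two elements (\cite{KLS}, \cite{GM}). Call them $g_0,g_\infty$ and define $g_1$ by $g_0g_1g_\infty=1$. Riemann's existence theorem gives a $G$-cover of $U$ with these branch cycles. It is defined over some number field $k_0$, and it extends over $\cO_{k_0}[1/N]$ for some $N$. The hypotheses on $|G|$ give (ii) and (iii), whatever $N$ is. So theorem \ref{main} applies.
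\end{proof}

For theorem A we need covers with few bad primes. We use hypergeometric local systems, of the kind that occur in \cite{Da}.

\begin{proof}[Proof of theorem A]
Choose an odd prime $w\neq p$ that is inert in $K$. Let $\ell\neq p$ be any prime congruent to $-1$ modulo $w\cdot\mathrm{disc}(K)$. Then $\ell\geq5$ and $\ell$ is inert in $K$. Put $G=PSL_2(\F_\ell)$ and let $\zeta\in\overline{\Q}_\ell$ be a primitive $w$-th root of unity.

Over $U_{\Z[\mu_w,1/w\ell]}$ consider the family of curves $\mathbb{A}^1\setminus\{0,1,t\}$, with the rank one $\Z_\ell[\zeta]$-sheaf attached to the Kummer cover
$$y^w=\frac{z(z-1)}{z-t}.$$
This sheaf is tame along four disjoint sections of $\mathbb{P}^1$, so its first higher direct image is lisse on the base (\cite{SGA} XIII 2.9; \cite{Ka} 4.7.1). The direct image is free of rank two. Over $\C$ it is Euler's hypergeometric local system. By the formulas for middle convolution in \cite{DR}, its monodromy over $\overline{\Q}_\ell$ is given in a suitable basis, up to duality and inversion of $\zeta$, by
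$$\gamma_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\gamma_1=\begin{pmatrix}1&0\\ \zeta+\zeta^{-1}-2&1\end{pmatrix},\qquad
\gamma_\infty=(\gamma_0\gamma_1)^{-1}.$$

Since $\ell\equiv-1 \bmod w$, the element $\zeta+\zeta^{-1}-2$ reduces to a nonzero element of $\F_\ell$. So the reductions of $\gamma_0,\gamma_1$ generate $SL_2(\F_\ell)$. This residual representation is irreducible, hence independent of the lattice. Projectivize it, and pass to a number field $k_0$ over which the arithmetic and geometric images agree. We obtain a $G$-cover of $U$ that extends over $\cO_{k_0}[1/w\ell]$. Its branch cycles have orders $\ell,\ell,w$, the last because $\gamma_\infty$ has trace $\zeta+\zeta^{-1}$. Thus (ii) and (iii) hold.

A proper subgroup of $G$ whose order is divisible by $\ell$ lies in a Borel subgroup. A Borel subgroup has order $\ell(\ell-1)/2$, so it has no element of order $w$. Hence (i) holds too, and theorem \ref{main} applies. By Dirichlet's theorem there are infinitely many choices of $\ell$.
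\end{proof}

\section{Examples}

For $G=A_5$ the extensions can be written down. Klein's icosahedral quintic
$$X^5+5X^4+40X^3-1728\,t$$
has Galois group $A_5$ over $\Q(\sqrt5)(t)$ and discriminant $5^5\cdot1728^4\,t^2(t-1)^2$. So we may take $N=30$. The branch cycles at $0,1,\infty$ have orders $3,2,5$. No proper subgroup of $A_5$ has order divisible by $15$, so (i) holds.

Take $K=\Q(\sqrt{-3})$, in which $3$ ramifies and $2,5,11,17,23$ are inert. With $p=7$ and $(r_0,r_1,r_\infty)=(11,17,23)$, section 3 gives a number field $L$ with the following property. For large admissible $n$, the splitting fields of the polynomials
$$X^5+5X^4+40X^3-1728\,\sigma u_n,\qquad \sigma\in\Gal(F_n/F_{n_0}),$$
include at least $c\cdot7^n$ distinct unramified $A_5$-extensions of $LK_\infty$.

The table lists further cases in which theorem B shows that $G$ grows linearly over $K_\infty$. The last row uses the fact that every prime below $41$ is inert in $\Q(\sqrt{-163})$.

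\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & primes dividing $|G|$ & $K$ & $p$\\ \hline
$A_5$, $A_6$ & $2,3,5$ & $\Q(\sqrt{-3})$ & $p\geq7$\\ \hline
$PSL_2(\F_7)$, $SL_2(\F_8)$ & $2,3,7$ & $\Q(\sqrt{-1})$ & $p\neq2,3,7$\\ \hline
$Sz(8)$ & $2,5,7,13$ & $\Q(\sqrt{-2})$ & $p\neq2,5,7,13$\\ \hline
$M_{24}$, $A_n$ ($5\leq n\leq40$) & all at most $37$ & $\Q(\sqrt{-163})$ & $p\geq41$\\ \hline
\end{tabular}
\end{center}

\end{document}
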